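\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\erfc}{erfc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{\Large\bfseries Large $N$ expansions for Coulomb systems on a cylinder\\
with hard walls: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At the coupling $\beta=2$, the one-component plasma on a cylinder is equivalent to a
radially symmetric plasma in the plane with an annular droplet. Shen and Forrester
recently expanded its free energy for large $N$ up to the constant term, for a general
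axial potential. Each edge may be soft, a hard wall at the boundary of the droplet, or a
hard wall inside it. They also found the accompanying fluctuation formula for radial
linear statistics. We give a short, self-contained proof of both theorems. The logarithm
of the partition function is a midpoint sum of a cumulant generating function, and a
bound on the third cumulant turns the whole sum into an integral in one step. The
integrand is given by a single Laplace expansion, centred at the constrained minimum,
which holds uniformly in the bulk, at a wall and beyond it. No $N$-dependent cut-offs or
fractional parts occur, and the error term improves from $\mathrm{o}(1)$ to
$\OO(N^{-1/2})$.
\end{abstract}

\section{Introduction}

\subsection{The 2D OCP and its partition function --- cylinder and annular geometry}

The two-dimensional one-component plasma (2D OCP) consists of $N$ equal charges that
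repel through the Coulomb potential of a surface and are held together by a one-body
potential. When the latter is proportional to $N$, the charges fill a compact set called
the droplet. Take the surface to be a cylinder of unit circumference, with coordinate
$w=X+iY$, $0\le X<1$. At inverse temperature $\beta=2$, a potential $Q^{\rm c}$ that
depends only on the height gives a Boltzmann factor proportional to
\[
\prod_{l=1}^N e^{-2\pi NQ^{\rm c}(Y_l)}\prod_{j<k}|2\sin\pi(w_j-w_k)|^2 .
\]
Put $z=e^{-2\pi iw}$ and $q(r)=2\pi Q^{\rm c}(\frac1{2\pi}\log r)+\log r$. Up to the
$N$th power of a constant, the partition function becomes the case $a(r)=-\log r$ of
\begin{equation}\label{Z}
Z_N[a]:=\frac1{N!}\int_{|z_1|,\dots,|z_N|\in\Omega}\ \prod_{j<k}|z_j-z_k|^2
\prod_{l=1}^N e^{a(|z_l|)-Nq(|z_l|)}\,d^2z_l .
\end{equation}
Here $\Omega=[\rho_-,\rho_+]\cap(0,\infty)$, where $0\le\rho_-<\rho_+\le\infty$ are the
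positions of the hard walls, if there are any. We write $Z_N^{\rm c}:=Z_N[-\log r]$ for the
cylinder partition function and $Z_N^{\rm a}:=Z_N[0]$ for that of the planar (annular)
plasma. For averages in the latter,
$\langle e^{\sum_l a(|z_l|)}\rangle_{\rm a}=Z_N[a]/Z_N[0]$.

\subsection{Earlier work on the large $N$ expansion}

Jancovici, Manificat and Pisani \cite{JMP94} predicted that the free energy contains the
term $\frac{\chi}{12}\log N$, with $\chi$ the Euler characteristic of the domain. On a
cylinder this term should therefore be absent. For a constant background see
\cite{CFS83,CFTW15}.

Radial symmetry makes \eqref{Z} a product of one-dimensional integrals. Forrester
\cite{Fo92} and Charlier \cite{Ch24} used this to expand gap probabilities in cases where
the factors are incomplete gamma functions. General radial potentials with soft edges
were treated by Byun, Kang and Seo \cite{BKS23}, using Laplace's method and the
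Euler--Maclaurin formula. Ameur, Charlier and Cronvall \cite{ACC23} included spectral
gaps and a perturbation $a$, which also yields the radial case of the soft edge
fluctuation formula of \cite{Fo99,AHM11}. One hard wall was added by Allard, Forrester,
Lahiry and Shen \cite{AFLS25}.

Shen and Forrester \cite{SF26} then allowed two walls and obtained the two theorems
below. Since then Noda \cite{No26} has treated a disk droplet from which a disk, an
annulus or the complement of a disk is excluded. He allows jump singularities as well,
and his error term is $\OO(N^{-1/12}(\log N)^3)$. Batle \cite{Ba26} has solved the plasma
on a truncated pseudosphere, which is a special case of the cylinder with two walls.

\subsection{The expansions in the presence of hard walls}

As in \cite{SF26}, $q$ is smooth on $(0,\infty)$ with $\Delta q(r):=(rq'(r))'/r\ge0$, and
there are radii $0<r_0<r_1<\infty$ such that
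\[
q'(r_0)=0,\qquad r_1q'(r_1)=2,\qquad \Delta q>0\ \text{ on }[r_0,r_1].
\]
Without walls the droplet is $r_0\le|z|\le r_1$. Let $\omega_-$ and $\omega_+$ be the
points of $\Omega$ nearest to $r_0$ and $r_1$ respectively, and put
\[
\tau_\pm:=\tfrac12\omega_\pm q'(\omega_\pm),\qquad m_-:=\tau_-,\qquad m_+:=1-\tau_+,
\qquad \eta:=m_-+m_+ .
\]
With $\nu_\omega$ the uniform probability measure on $|z|=\omega$, the equilibrium
measure is
\begin{equation}\label{mu}
d\mu:=\frac{\Delta q(|z|)}{4\pi}\,\mathbf 1_{\omega_-<|z|<\omega_+}\,d^2z
+m_-\,d\nu_{\omega_-}+m_+\,d\nu_{\omega_+}.
\end{equation}

The \emph{overlapping case} is $\omega_-<\omega_+$. The upper edge is then \emph{soft}, a
\emph{hard wall at the edge}, or a \emph{hard wall inside}, according as $\rho_+>r_1$,
$\rho_+=r_1$ or $\rho_+<r_1$. For the lower edge the three conditions are $\rho_-<r_0$,
$\rho_-=r_0$ and $\rho_->r_0$. One has $m_\pm>0$ for a hard wall inside, and $m_\pm=0$
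otherwise. In the \emph{non-overlapping case} we write $\omega:=\omega_\pm$ and
$\tau_\omega:=\tau_\pm$, and $\mu=\nu_\omega$.

The function $a$ is real, measurable, and smooth near $[\omega_-,\omega_+]$. We assume
only that $Z_n[a]$ is finite for at least one $n$. This always holds if
$a=\OO(1+|\log r|)$; see \eqref{growth}.

\begin{thm}[{cf.\ \cite[Theorem 1]{SF26}}]\label{T1}
As $N\to\infty$,
\[
\log\Big\langle e^{\sum_l a(|z_l|)}\Big\rangle_{\rm a}
=N\!\int a\,d\mu+\mathcal E_-[a]+\mathcal E_+[a]
+\frac14\int_{\omega_-}^{\omega_+}\! ra'\Big(a'-\frac{\partial_r\Delta q}{\Delta q}\Big)dr
+\OO(N^{-1/2}).
\]
In the overlapping case
\[
\mathcal E_\pm[a]=\pm\frac{\omega_\pm a'(\omega_\pm)}4\times
\begin{cases}
1,&\text{soft edge},\\
1-2\log2,&\text{hard wall at the edge},\\
1-\log\dfrac{8\pi Nm_\pm^2}{\omega_\pm^2\Delta q(\omega_\pm)},&\text{hard wall inside}.
\end{cases}
\]
In the non-overlapping case
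\[
\mathcal E_-[a]+\mathcal E_+[a]=\frac{\omega a'(\omega)}4\times
\begin{cases}
2\log|\tau_\omega/(\tau_\omega-1)|,&\rho_->r_1\text{ or }\rho_+<r_0,\\
\log\big(2\pi N/(\omega^2\Delta q(\omega))\big),&\rho_-=r_1,\\
-\log\big(2\pi N/(\omega^2\Delta q(\omega))\big),&\rho_+=r_0.
\end{cases}
\]
\end{thm}

For the second theorem let $V_\tau(r):=q(r)-2\tau\log r$ and
$\lambda(r):=r\partial_r\Delta q/\Delta q$. Write $[f]$ for the value of $f$ at the upper
edge minus its value at the lower edge. The energy, the bulk entropy and the constant of
\cite{BKS23} are
\begin{gather*}
I:=\iint\log\frac1{|z-z'|}\,d\mu(z)\,d\mu(z')+\int q\,d\mu,\qquad
E:=\frac12\int_{\omega_-}^{\omega_+}r\Delta q\,\log\frac{\Delta q}{4\pi}\,dr,\\
F:=-\frac1{12}\big[\log(r^2\Delta q)\big]-\frac1{16}[\lambda]
+\frac1{24}\int_{\omega_-}^{\omega_+}\lambda^2\,\frac{dr}r .
\end{gather*}
With $\Phi(x):=\log(\frac12\erfc x)$, the universal constants are
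\begin{equation}\label{const}
\begin{aligned}
\gamma^\inn&:=-\frac1{\sqrt2}\int_{-\infty}^0\Phi\,dx,&
\gamma^\out&:=-\frac1{\sqrt2}\int_0^\infty\log\big(\sqrt\pi\,xe^{x^2}\erfc x\big)\,dx,\\
\beta^\inn&:=-\frac16\int_{-\infty}^0(x^2+1)\Phi'\,dx,&
\beta^\out&:=-\frac16\int_0^\infty\big(2x^3+3x+(x^2+1)\Phi'\big)\,dx,\\
\tilde\alpha^\inn&:=\frac16\int_{-\infty}^0(2x^2-1)\Phi'\,dx,\quad&
\tilde\alpha^\out&:=\frac16\int_0^\infty\Big(\frac3{x+1}-4x^3-(2x^2-1)\Phi'\Big)dx .
\end{aligned}
\end{equation}
We abbreviate
\begin{equation}\label{cpm}
c^\inn_\pm:=\lambda(\omega_\pm)\beta^\inn-\tilde\alpha^\inn+\tfrac12\log2,\qquad
c^\out_\pm:=\lambda(\omega_\pm)\beta^\out+\tilde\alpha^\out+\tfrac14\log\pi .
\end{equation}

\begin{thm}[{cf.\ \cite[Theorem 2]{SF26}}]\label{T2}
In the overlapping case, for each of the nine combinations of edges,
\begin{align*}
\log\frac{Z_N^{\rm c}}{(2\pi)^N}={}&-N^2I-\frac{1+\eta}2N\log N
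-\frac N2\Big(E+(1+\eta)\log2+\mathcal E_-^{(N)}+\mathcal E_+^{(N)}\Big)\\
&-\Big(\mathcal E_-^{(\sqrt N)}+\mathcal E_+^{(\sqrt N)}\Big)\sqrt N
+F+\mathcal E_-^{(1)}+\mathcal E_+^{(1)}+\OO(N^{-1/2}).
\end{align*}
The edge terms are as follows, with $\Delta q$ evaluated at $\omega_\pm$.
\begin{center}\small
\setlength{\tabcolsep}{4pt}\renewcommand{\arraystretch}{1.8}
\begin{tabular}{c|c|c|c}
&soft edge&hard wall at the edge&hard wall inside\\ \hline
$\mathcal E_\pm^{(N)}$&$\mp V_{\tau_\pm}(\omega_\pm)$&$\mp V_{\tau_\pm}(\omega_\pm)$
&$\mp V_{\tau_\pm}(\omega_\pm)+2m_\pm(\log m_\pm-1)$\\
$\mathcal E_\pm^{(\sqrt N)}$&$0$&$\omega_\pm\sqrt{\Delta q}\,\gamma^\inn$
&$\omega_\pm\sqrt{\Delta q}\,(\gamma^\inn+\gamma^\out)$\\
$\mathcal E_\pm^{(1)}$&$\pm\frac14\log(\omega_\pm\Delta q)$
&$\pm\frac14\log(\omega_\pm\Delta q)\pm c_\pm^\inn$
&$\pm\frac14\log(\omega_\pm\Delta q)\pm(c_\pm^\inn+c_\pm^\out)
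+\frac{\omega_\pm^2\Delta q}{4m_\pm}$
\end{tabular}
\end{center}
\end{thm}

\begin{remark}
Both expansions are due to Shen and Forrester, who state them with error
$\mathrm{o}(1)$. The contribution of this paper is the proof, together with the sharper
error term that comes with it.
\end{remark}

\subsection{Comparison of methods}

The proof in \cite{SF26}, which builds on \cite{BKS23,AFLS25}, expands first and sums
afterwards. Two $N$-dependent cut-offs divide the summation index into as many as seven
ranges, served by four Laplace expansions. For Theorem~\ref{T2} the result is broken into
eighteen partial sums, and the cut-offs and fractional parts cancel only when these are
added. The cases with fewer than two hard walls rely on the main theorems of
\cite{BKS23,AFLS25}.

Two observations remove this work.
\begin{enumerate}
\item[(i)] The exact summand is a cumulant generating function in the index, and its
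third derivative is uniformly small, even where the saddle point crosses a wall. So the
whole sum can be replaced by an integral \emph{before} it is expanded or divided.
\item[(ii)] If Laplace's method is centred at the minimum \emph{over the allowed
interval}, and the walls are kept in the Gaussian reference measure, then one expansion
holds for all indices. Its error is small enough to be summed.
\end{enumerate}
What remains is to integrate the moments of a Gaussian on a half-line.

The tools themselves are classical. Error functions describe a saddle point near an
endpoint in \cite{Bl66,Te95}, and cumulants of tilted measures underlie the saddle point
approximations of statistics, such as \cite{LR80}. Logarithmic coordinates and the
Legendre transform are standard for norms of monomials in toric geometry \cite{SZ10}. We
follow \cite{ACC23} in carrying $a$ through the calculation, and take the boundary layer
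variable $x$ from \cite{AFLS25,SF26}. No result of these papers is used. The only
asymptotic formula we quote is
\begin{equation}\label{erfc}
\sqrt\pi\,xe^{x^2}\erfc x=1-\frac1{2x^2}+\OO(x^{-4}),\qquad x\to+\infty .
\end{equation}

\subsection{Organisation of the paper}

Section~\ref{S2} writes $\log Z_N[a]$ as a midpoint sum, and Section~\ref{S3} expands the
summand. Section~\ref{S4} carries out the summation and proves both theorems.
Section~\ref{S5} checks the outcome in two known cases, and Appendix~\ref{App} relates the
constants \eqref{const} to each other.

\section{Coulomb gas on the cylinder --- reduction to a single function}\label{S2}

\subsection{The partition function as a midpoint sum}

We work in the axial coordinate $y=\log r$, and set
\[
J:=\log\Omega,\qquad y_\pm:=\log\omega_\pm,\qquad \phi(y):=q(e^y),\qquad g(y):=a(e^y)+y .
\]
The cylinder corresponds to $g=0$ and the annulus to $g=y$. We have
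\begin{equation}\label{dict}
\phi'=rq',\qquad \phi''=r^2\Delta q\ge0,\qquad \kappa:=\phi'''/\phi''=2+\lambda ,
\end{equation}
the last wherever $\phi''>0$. In \eqref{Z}, expand the Vandermonde determinant and its
conjugate and integrate over the angles. Only the $N!$ diagonal terms survive, so
$Z_N[a]=(2\pi)^N\prod_{j=0}^{N-1}\int_\Omega r^{2j+1}e^{a-Nq}\,dr$. That is,
\begin{equation}\label{sum}
S_N[g]:=\log\frac{Z_N[a]}{(2\pi)^N}=\sum_{j=0}^{N-1}K\Big(\frac{j+1/2}N\Big),\qquad
K(\tau):=\log\int_Je^{g(y)-N(\phi(y)-2\tau y)}\,dy .
\end{equation}
From now on $N$ is large and all estimates are uniform in $\tau\in[0,1]$. The letter $c$
denotes positive constants independent of $N$ and $\tau$.

\subsection{The constrained minimum and two reductions}\label{S22}

The convex function $\phi(y)-2\tau y$ attains its minimum $v(\tau)$ over $J$ at a unique
point $y_\tau$, given by
\[
y_\tau=y_-\ \ (\tau\le\tau_-),\qquad \phi'(y_\tau)=2\tau\ \ (\tau_-\le\tau\le\tau_+),
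\qquad y_\tau=y_+\ \ (\tau\ge\tau_+).
\]
In particular $y_0=y_-$ and $y_1=y_+$. In the middle range,
$d\tau=\frac12\phi''\,dy_\tau=\frac12r\Delta q\,dr$ and $v'(\tau)=-2y_\tau$. By
\eqref{mu}, the law of $\log|z|$ under $\mu$ is thus the law of $y_\tau$ for $\tau$
uniform on $[0,1]$. The angular average of $\log|z-z'|$ is $\log\max(|z|,|z'|)$, and
$y_\tau$ is nondecreasing. Hence
\begin{equation}\label{energy}
\int a\,d\mu=\int_0^1a(e^{y_\tau})\,d\tau,\qquad
I=\int_0^1\big(\phi(y_\tau)-2\tau y_\tau\big)\,d\tau=\int_0^1v(\tau)\,d\tau .
\end{equation}

\paragraph{Localisation.}
Fix a small $\epsilon>0$ and let $J':=J\cap[y_--\epsilon,y_++\epsilon]$. The function
$D_\tau(y):=\phi(y)-2\tau y-v(\tau)$ is convex and nonnegative on $J$, and vanishes only
at $y_\tau\in[y_-,y_+]$. By compactness in $\tau$,
\begin{equation}\label{growth}
D_\tau(y)\ge c(1+|y|)\qquad\text{on }J\setminus J' .
\end{equation}
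Since $e^{2n\tau y-|y|}\le e^y+e^{(2n-1)y}$, the finiteness of $Z_n[a]$ gives
$\int_Je^{g-nD_\tau-|y|}dy=\OO(1)$. By \eqref{growth}, it follows that
$\int_{J\setminus J'}e^{g-ND_\tau}dy=\OO(e^{-cN})$. On the other hand
$\int_{J'}e^{g-ND_\tau}dy\ge c/N$, because $D_\tau$ is uniformly Lipschitz on $J'$. So
replacing $J$ by $J'$ changes $S_N[g]$ by $\OO(e^{-cN})$.

We make this replacement. Thus \emph{$J$ is a compact interval on which $g$ is smooth,
and if $\Omega$ meets $[r_0,r_1]$ then $\phi''>0$ on $J$}. A hard wall is an endpoint of
$J$, while a soft edge is an interior point.

\paragraph{Reflection.}
Replacing $J,\ \phi(y),\ g(y),\ \tau$ by $-J,\ \phi(-y)+2y,\ g(-y),\ 1-\tau$ preserves the
hypotheses and the values of $K$ and $v$. It exchanges the two edges, and reverses the
signs of $g'$ and $\kappa$. It is therefore enough to compute at the upper edge.

\section{The summand and Laplace's method}\label{S3}

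\subsection{One expansion for all $\tau$}

Suppose that $\Omega$ meets $[r_0,r_1]$. With $g$, $\phi$, $\kappa$ and their derivatives
evaluated at $y_\tau$, define
\begin{gather*}
\sigma:=\sqrt{\frac2{N\phi''}}\asymp N^{-1/2},\qquad
p:=N\sigma\Big(\tau-\frac{\phi'}2\Big),\qquad T:=\frac{J-y_\tau}\sigma,\\
h_1(t):=g't-\frac\kappa3t^3,\qquad h_2(t):=\frac{g''}2t^2-\frac{\kappa'+\kappa^2}{12}t^4 .
\end{gather*}
The reference measure is the truncated Gaussian
\[
\E f:=\frac1M\int_Tf(t)\,e^{2pt-t^2}dt,\qquad M:=\int_Te^{2pt-t^2}dt .
\]
Because $y_\tau$ is the minimum over $J$, we have $0\in T$ and $pt\le0$ on $T$. These two
facts make the following expansion uniform.

\begin{prop}\label{P1}
Let $b:=\E(h_2+\frac12h_1^2)-\frac12(\E h_1)^2$. Then
\begin{equation}\label{lap}
K(\tau)=-Nv(\tau)+g(y_\tau)+R(\tau)+\OO(N^{-3/2}),\qquad
R:=\log(\sigma M)+\sigma\,\E h_1+\sigma^2b .
\end{equation}
Moreover
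\begin{equation}\label{cum}
b=\OO\big((1+|p|)^{-2}\big),\qquad K'(\tau)=2Ny_\tau+\OO(N^{1/2}),\qquad
K'''(\tau)=\OO(N^{3/2}).
\end{equation}
\end{prop}

\begin{proof}
The substitution $y=y_\tau+\sigma t$ gives
$e^{K}=e^{-Nv+g(y_\tau)}\,\sigma M\,\E e^H$ exactly, where
\[
H(t):=g(y)-g(y_\tau)+t^2-N\big(\phi(y)-\phi(y_\tau)-\phi'(y_\tau)\sigma t\big).
\]
Let $\theta:=\min_J\phi''/\max_J\phi''\in(0,1]$. The term $N(\cdots)$ is at least
$\theta t^2$, so $e^H=\OO(e^{(1-\theta)t^2})$ on $T$. Taylor's theorem gives
$H=\sigma h_1+\sigma^2h_2+\OO(\sigma^3(1+|t|^5))$ on $T$. Since $\sigma t$ is bounded
there, $H=\OO(\sigma(1+|t|^3))$ and $H^2=\sigma^2h_1^2+\OO(\sigma^3(1+|t|^7))$. The
inequality $|e^H-1-H-\frac12H^2|\le|H|^3\max(1,|e^H|)$ now yields
\begin{equation}\label{eH}
e^H=1+\sigma h_1+\sigma^2\big(h_2+\tfrac12h_1^2\big)
+\OO\big(\sigma^3(1+|t|^9)e^{(1-\theta)t^2}\big),\qquad t\in T .
\end{equation}

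On $T$ we have $pt=-|pt|$, and $T$ contains $[0,1]$ or $[-1,0]$. Hence
$M\ge c/(1+|p|)$. Also
$\int_{\mathbb R}|t|^ke^{-2|pt|-\theta t^2}dt=\OO((1+|p|)^{-k-1})$ for each $k\ge0$.
Dividing,
\begin{equation}\label{mom}
\E\big(|t|^ke^{(1-\theta)t^2}\big)=\OO\big((1+|p|)^{-k}\big).
\end{equation}
So we may average \eqref{eH} and take the logarithm, which gives \eqref{lap}. The bound
on $b$ follows from \eqref{mom}, since $t$ divides $h_1$ and $t^2$ divides $h_2$.

Finally, the moments of $y-y_\tau$ under the normalised integrand of \eqref{sum} are
$\mu_k=\sigma^k\,\E(t^ke^H)/\E e^H$, and these are $\OO(N^{-k/2})$ by \eqref{mom}.
Differentiating \eqref{sum} under the integral sign gives $K'=2N(y_\tau+\mu_1)$ and
$K'''=(2N)^3(\mu_3-3\mu_1\mu_2+2\mu_1^3)$, which completes \eqref{cum}.
\end{proof}

\begin{remark}\label{Rfar}
We have $p=\OO(\sqrt N)$, so $M\ge c/\sqrt N$. An endpoint of $T$ at distance at least
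$c\sqrt N$ from the origin can therefore be moved to infinity, changing $R$ by only
$\OO(e^{-cN})$.
\end{remark}

\subsection{The case of $\Omega$ disjoint from the droplet}

This case occurs only in Theorem~\ref{T1}. It is treated separately because $\phi''$ may
now vanish at the wall.

\begin{prop}\label{P2}
Let $\rho_+<r_0$ or $\rho_->r_1$, and put $\delta:=2(\tau-\tau_\omega)$. With $g$, $g'$
and $\phi''$ evaluated at $\log\omega$,
\[
K(\tau)=-Nv(\tau)+g-\log(N|\delta|)
-\frac1N\Big(\frac{g'}\delta+\frac{\phi''}{\delta^2}\Big)+\OO(N^{-2}).
\]
\end{prop}

\begin{proof}
By reflection take $\rho_+<r_0$, so that $\delta\ge-2\tau_\omega>0$. At $y=y_+-s/N$ the
integrand of \eqref{sum} is $e^{-Nv+g(y_+)}e^{-\delta s+G(s)}$, where
\[
G(s):=g(y)-g(y_+)-N\big(\phi(y)-\phi(y_+)+\phi'(y_+)s/N\big).
\]
By convexity $G$ is bounded above, so Taylor's theorem gives
$e^G=1-(g's+\frac12\phi''s^2)/N+\OO((1+s^4)/N^2)$. Integrate this against
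$e^{-\delta s}ds/N$ over $0\le s\le N|J|$ and take the logarithm.
\end{proof}

\section{The sum and the Euler--Maclaurin formula}\label{S4}

\subsection{From the sum to three integrals}

Suppose again that $\Omega$ meets $[r_0,r_1]$. On an interval $[s_-,s_+]$ of length $1/N$,
Taylor expansion about the midpoint $s$ gives
\[
K(s)=N\int_{s_-}^{s_+}K\,d\tau-\frac{K'(s_+)-K'(s_-)}{24N}+\OO\big(N^{-3}\sup|K'''|\big).
\]
Sum this over the $N$ such intervals that make up $[0,1]$. The middle term telescopes,
and \eqref{cum} shows that
\begin{equation}\label{mid}
S_N[g]=N\int_0^1K(\tau)\,d\tau-\frac{[y]}{12}+\OO(N^{-1/2}).
\end{equation}
This is the only summation needed when $\Omega$ meets the droplet. Inserting \eqref{lap}
and \eqref{energy}, we obtain
\begin{equation}\label{master}
S_N[g]=-N^2I+N\int_0^1g(y_\tau)\,d\tau-\frac{[y]}{12}
+S^\out_-+S^\inn+S^\out_++\OO(N^{-1/2}).
\end{equation}
Here $S^\out_-$, $S^\inn$ and $S^\out_+$ are the integrals of $NR$ over $[0,\tau_-]$,
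$[\tau_-,\tau_+]$ and $[\tau_+,1]$. Each vanishes when its interval is a point, and is
otherwise given by the next proposition, which is proved in \S\ref{Sout} and
\S\ref{Sin}.

\begin{prop}\label{P3}
If $m_\pm>0$, then with all functions evaluated at $y_\pm$,
\begin{equation}\label{out}
\begin{aligned}
S^\out_\pm={}&-Nm_\pm\big(\log(2Nm_\pm)-1\big)-\gamma^\out\sqrt{N\phi''}\\
&+\frac{\phi''}{4m_\pm}\pm\beta^\out\kappa
\mp\frac{g'}4\log\frac{2\pi Nm_\pm^2}{\phi''}+\OO(N^{-1/2}).
\end{aligned}
\end{equation}
If $\tau_-<\tau_+$, then
\begin{equation}\label{in}
\begin{aligned}
S^\inn={}&\frac N2\int_{\tau_-}^{\tau_+}\log\frac{2\pi}{N\phi''(y_\tau)}\,d\tau
+\int_{y_-}^{y_+}B\,dy\\
&+\sum_{y_\pm\ \mathrm{hard}}\Big(-\gamma^\inn\sqrt{N\phi''}\pm\beta^\inn\kappa
\mp\frac{g'}2\log2\Big)\Big|_{y_\pm}+\OO(N^{-1/2}).
\end{aligned}
\end{equation}
The sum is over the hard walls of either kind, and
\begin{equation}\label{B}
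B:=\frac{g''+(g')^2-\kappa g'}4-\frac{\kappa'}{16}+\frac{\kappa^2}{24}.
\end{equation}
\end{prop}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $A(y):=a(e^y)$, so that $A'=ra'$. We have to expand $S_N[A+y]-S_N[y]$.

Suppose first that $\Omega$ meets $[r_0,r_1]$, and use \eqref{master}. All terms not
involving $g$ cancel, and the second term contributes $N\int a\,d\mu$ by \eqref{energy}.
Since $\kappa=2+\lambda$, the function $B$ contributes
\[
\frac14\int_{y_-}^{y_+}\big(A''+A'(A'-\lambda)\big)dy
=\frac14[ra']+\frac14\int_{\omega_-}^{\omega_+}
ra'\Big(a'-\frac{\partial_r\Delta q}{\Delta q}\Big)dr .
\]
In the overlapping case each edge thus receives $\pm\frac14A'(y_\pm)$. By \eqref{in}, a
hard wall adds $\mp\frac12A'(y_\pm)\log2$. By \eqref{out}, a hard wall inside also adds
$\mp\frac14A'(y_\pm)\log(2\pi Nm_\pm^2/\phi'')$. As $\phi''=r^2\Delta q$, these are the
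three values of $\mathcal E_\pm[a]$. If $\rho_-=r_1$ or $\rho_+=r_0$, then of the three
integrals only $S^\out_-$ or $S^\out_+$, respectively, is present. Its mass is $1$, and
\eqref{out} gives the stated term.

If $\Omega$ is disjoint from $[r_0,r_1]$, Proposition~\ref{P2} shows that the two summands
differ by $a(\omega)-\omega a'(\omega)/(2N(\tau-\tau_\omega))+\OO(N^{-2})$. Summing over
the midpoints gives a Riemann sum of a smooth function, with value
\[
Na(\omega)-\frac{\omega a'(\omega)}2\int_0^1\frac{d\tau}{\tau-\tau_\omega}+\OO(N^{-1})
=Na(\omega)+\frac{\omega a'(\omega)}2\log\Big|\frac{\tau_\omega}{\tau_\omega-1}\Big|
+\OO(N^{-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $g=0$ in \eqref{master}--\eqref{B}. It only remains to return to the variable $r$.
On $[\tau_-,\tau_+]$ we have
$\log\frac{2\pi}{N\phi''}=-\log(2N)-\log\frac{\Delta q}{4\pi}+v'(\tau)$. So the first term
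of \eqref{in} equals
\[
-\frac N2\Big((1-\eta)\log(2N)+E-V_{\tau_+}(\omega_+)+V_{\tau_-}(\omega_-)\Big).
\]
Adding the first term of \eqref{out} for each wall inside gives the terms of order
$N\log N$ and $N$ in the theorem. The terms of order $\sqrt N$, and
$\omega_\pm^2\Delta q/(4m_\pm)$, are read off from $\phi''=r^2\Delta q$. Next,
$\kappa=2+\lambda$ and $\lambda\,dy=d\log\Delta q$ give
\begin{equation}\label{Fid}
\begin{aligned}
-\frac{[y]}{12}+\int_{y_-}^{y_+}\Big(\frac{\kappa^2}{24}-\frac{\kappa'}{16}\Big)dy
&=\frac{[\log r]}{12}+\frac{[\log\Delta q]}6-\frac{[\lambda]}{16}
+\frac1{24}\int_{\omega_-}^{\omega_+}\lambda^2\frac{dr}r\\
&=F+\frac14\big[\log(r\Delta q)\big].
\end{aligned}
\end{equation}
Finally $\beta^\inn\kappa(y_\pm)=c_\pm^\inn$ and $\beta^\out\kappa(y_\pm)=c_\pm^\out$, by
\eqref{cpm} and the identities \eqref{ab} of the appendix.
\end{proof}

\subsection{Computation of $S^\out_\pm$}\label{Sout}

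\begin{proof}[Proof of \eqref{out}]
By reflection take the upper edge, and write $m=m_+$. For $\tau\ge\tau_+$ we have
$y_\tau=y_+$, so $\sigma$, $g'$ and $\kappa$ do not depend on $\tau$. We integrate in the
variable
\[
x:=p=N\sigma(\tau-\tau_+),\qquad N\,d\tau=\frac{dx}\sigma,\qquad
0\le x\le X:=N\sigma m=m\sqrt{2N/\phi''}.
\]
By \eqref{cum}, the term $\sigma^2b$ of $R$ contributes
$\OO(\sigma\int_0^\infty(1+x)^{-2}dx)=\OO(N^{-1/2})$.

In the other two terms we may take $T=(-\infty,0]$, by Remark~\ref{Rfar}. Then
\[
M=M(x)=\frac{\sqrt\pi}2e^{x^2}\erfc x,\qquad
\E t=\frac{M'}{2M}=x+\frac{\Phi'(x)}2,\qquad
\E t^3=(1+x^2)\,\E t+\frac x2 .
\]
The last identity says that the $t$-derivative of $(t^2+xt)e^{2xt-t^2}$ has integral zero
over $T$. Write $\log(\sigma M)=-\log(2N(\tau-\tau_+))+\log(2xM)$. By \eqref{erfc} and the
definition of $\gamma^\out$,
\[
N\int_{\tau_+}^1\log(\sigma M)\,d\tau=-Nm\big(\log(2Nm)-1\big)
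+\frac1\sigma\Big(-\sqrt2\,\gamma^\out+\frac1{2X}+\OO(X^{-3})\Big).
\]
Here $\sqrt2/\sigma=\sqrt{N\phi''}$ and $1/(2\sigma X)=\phi''/(4m)$.

Next, $2\,\E t^3=2x^3+3x+(x^2+1)\Phi'(x)$ is the integrand in the definition of
$\beta^\out$. It is $\OO(x^{-3})$, since the proof of \eqref{mom} applies equally to the
half-line. Hence
\[
N\int_{\tau_+}^1\sigma\,\E h_1\,d\tau=\int_0^X\Big(g'\,\E t-\frac\kappa3\E t^3\Big)dx
=\frac{g'}2\log\frac{M(X)}{M(0)}+\beta^\out\kappa+\OO(X^{-2}).
\]
By \eqref{erfc}, $\log(M(X)/M(0))=-\frac12\log(\pi X^2)+\OO(X^{-2})$, and \eqref{out}
follows.
\end{proof}

\subsection{Computation of $S^\inn$}\label{Sin}

\begin{proof}[Proof of \eqref{in}]
On $[\tau_-,\tau_+]$ we have $p=0$. If $T$ were the whole line, then $M=\sqrt\pi$, the odd
moments would vanish, and $\E t^2,\ \E t^4,\ \E t^6$ would be
$\frac12,\ \frac34,\ \frac{15}8$. This would give $\E h_1=0$ and $b=B(y_\tau)$, so that
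$R$ would equal
\[
R_0:=\log(\sigma\sqrt\pi)+\sigma^2B(y_\tau).
\]
Since $N\sigma^2d\tau=dy_\tau$, the integral of $NR_0$ is the first line of \eqref{in}.

It remains to integrate $N(R-R_0)$, and by reflection it suffices to do so over the upper
half of $[\tau_-,\tau_+]$. There Remark~\ref{Rfar} applies to the lower endpoint of $T$.
If the upper edge is soft it applies to both endpoints, and $R-R_0=\OO(e^{-cN})$. If the
upper edge is a hard wall, we may take $T=(-\infty,-u]$ with
$u:=(y_\tau-y_+)/\sigma\le0$. Direct integration then gives
\[
M=\sqrt\pi\,e^{\Phi(u)},\qquad \E t=\tfrac12\Phi'(u),\qquad
\E t^3=\tfrac12(1+u^2)\Phi'(u),
\]
and each moment differs from its whole-line value by $\OO(e^{-u^2/2})$. Therefore
\begin{equation}\label{layer}
R-R_0=\Phi(u)+\sigma\Big(\frac{g'}2-\frac\kappa6(1+u^2)\Big)\Phi'(u)
+\OO\big(N^{-1}e^{-u^2/2}\big).
\end{equation}

Let $\sigma_+$ be the value of $\sigma$ at $y_+$, and again put
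$x:=N\sigma_+(\tau-\tau_+)$. Then
\[
\frac xu=\frac{\phi'(y_\tau)-\phi'(y_+)}{y_\tau-y_+}\cdot
\frac1{\sqrt{\phi''(y_\tau)\phi''(y_+)}}=1+\OO\big((y_\tau-y_+)^2\big),
\]
because both the difference quotient and the square root equal
$\phi''(\frac12(y_\tau+y_+))+\OO((y_\tau-y_+)^2)$. The ratio $x/u$ also lies between two
positive constants. Thus $y_\tau-y_+=\OO(|x|/\sqrt N)$ and $u=x+\OO(|x|^3/N)$.

On the negative axis $\Phi'$ and $\Phi''$ have Gaussian decay. So in \eqref{layer} we may
replace $u$ by $x$, and evaluate $\sigma$, $g'$, $\kappa$ at $y_+$, with total error
$\OO(N^{-1}e^{-cx^2})$. Now integrate against $N\,d\tau=dx/\sigma_+$. The lower limit is
of order $-\sqrt N$ and can be moved to $-\infty$. Up to $\OO(N^{-1/2})$, the result is
\[
\frac1{\sigma_+}\int_{-\infty}^0\Phi\,dx+\frac{g'}2\Phi(0)
-\frac\kappa6\int_{-\infty}^0(1+x^2)\Phi'\,dx
=-\gamma^\inn\sqrt{N\phi''}-\frac{g'}2\log2+\beta^\inn\kappa .\qedhere
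\]
\end{proof}

\begin{remark}
A term of order $\log N$ arises only in \eqref{out}, with coefficient
$\mp\frac14g'(y_\pm)$. It is absent on the cylinder because $g=0$ there.
\end{remark}

\begin{remark}
The proof uses $q$ only on $\Omega$. It therefore also covers a disk droplet ($r_0=0$)
when $\rho_->0$, an extension noted in \cite{SF26}. It applies as well to complex $a$
with $Z_n[\operatorname{Re}a]<\infty$. The upper bounds then hold for moduli, while
Propositions~\ref{P1} and~\ref{P2} supply the lower bound $c/N$ used in \S\ref{S22} and
fix the branch of the logarithm.
\end{remark}

\section{$Z_N^{\rm c}$ with a constant background, and $Z_N^{\rm a}$ with one wall}
\label{S5}

The following two checks are not part of the proof.

\subsection{The potential $Q^{\rm c}(Y)=\frac WLY^2$}

This potential describes a uniform background on a cylinder of circumference $W$ and
height $L$. Here $\phi(y)=\frac W{2\pi L}y^2+y$, so $\kappa=0$ and the droplet is
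$|y|\le\pi L/W$. With $h\in\{0,1,2\}$ hard walls at its edges, \eqref{master} reads
\[
S_N[0]=\frac{\pi L}{6W}(N^2-1)+\frac N2\log\frac{2\pi^2L}{NW}
-h\,\gamma^\inn\sqrt{\frac{NW}{\pi L}}+\OO(N^{-1/2}).
\]
For $J=\mathbb R$ the function $K$ is quadratic, and the formula with $h=0$ is exact. The
universal constant $-\pi L/(6W)$ is just the midpoint correction $-[y]/12$ in
\eqref{mid}. The formula agrees with \cite[Proposition 1.1]{SF26}, except that the wall
term is printed there with the opposite sign. The sign above is the one given by
Theorem~2 of \cite{SF26}, and it must be negative because a wall decreases $Z_N$.

\subsection{The annulus with one hard wall}

Take $g=y$, a soft lower edge, and a hard wall inside at $\omega_+=1$. The part of $B$
that involves $g$ integrates to $-\frac14[\log(r\Delta q)]$. By \eqref{Fid}, the terms of
\eqref{master} of order lower than $\sqrt N$ are therefore
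\[
F+(\beta^\inn+\beta^\out)\big(2+\lambda(1)\big)+\frac{\Delta q(1)}{4\eta}
-\frac14\log\frac{8\pi N\eta^2}{\Delta q(1)} .
\]
By \eqref{ab} this agrees with \cite[Theorem 2.1]{AFLS25}, whose constants are
$\alpha^\inn=\tilde\alpha^\inn+\frac12\log2$ and
$\alpha^\out=\frac14\log\pi-\tilde\alpha^\out$.

\appendix
\section{Appendix: Relations between the universal constants}\label{App}

We used the identities
\begin{equation}\label{ab}
2\beta^\inn=\tfrac12\log2-\tilde\alpha^\inn,\qquad
2\beta^\out=\tilde\alpha^\out+\tfrac14\log\pi .
\end{equation}
Relations of this kind appear in \cite{AFLS25}, and the first is noted in \cite{SF26}.
Both follow by combining the integrands in \eqref{const}:
\begin{align*}
\tilde\alpha^\inn+2\beta^\inn&=-\frac12\int_{-\infty}^0\Phi'\,dx=\frac12\log2,\\
\tilde\alpha^\out-2\beta^\out&=\frac12\int_0^\infty\Big(\Phi'+2x+\frac1{1+x}\Big)dx
=\frac12\log\big((1+x)e^{x^2}\erfc x\big)\Big|_0^\infty=-\frac14\log\pi ,
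\end{align*}
where the last step uses \eqref{erfc}.

\begin{thebibliography}{99}\small

\bibitem{AFLS25} M.~Allard, P.~J.~Forrester, S.~Lahiry and B.-J.~Shen, \emph{Partition
function of 2D Coulomb gases with radially symmetric potentials and a hard wall},
arXiv:2506.14738.

\bibitem{ACC23} Y.~Ameur, C.~Charlier and J.~Cronvall, \emph{Free energy and fluctuations
in the random normal matrix model with spectral gaps}, arXiv:2312.13904.

\bibitem{AHM11} Y.~Ameur, H.~Hedenmalm and N.~Makarov, \emph{Fluctuations of eigenvalues
of random normal matrices}, Duke Math. J. \textbf{159} (2011), 31--81.

\bibitem{Ba26} J.~Batle, \emph{Exact solution of the two-dimensional one-component plasma
on the truncated Beltrami pseudosphere}, arXiv:2611.21652.

\bibitem{Bl66} N.~Bleistein, \emph{Uniform asymptotic expansions of integrals with
stationary point near algebraic singularity}, Comm. Pure Appl. Math. \textbf{19} (1966),
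353--370.

\bibitem{BKS23} S.-S.~Byun, N.-G.~Kang and S.-M.~Seo, \emph{Partition functions of
determinantal and Pfaffian Coulomb gases with radially symmetric potentials}, Comm. Math.
Phys. \textbf{401} (2023), 1627--1663.

\bibitem{CFTW15} T.~Can, P.~J.~Forrester, G.~T\'ellez and P.~Wiegmann, \emph{Exact and
asymptotic features of the edge density profile for the one component plasma in two
dimensions}, J. Stat. Phys. \textbf{158} (2015), 1147--1180.

\bibitem{Ch24} C.~Charlier, \emph{Large gap asymptotics on annuli in the random normal
matrix model}, Math. Ann. \textbf{388} (2024), 3529--3587.

\bibitem{CFS83} Ph.~Choquard, P.~J.~Forrester and E.~R.~Smith, \emph{The two-dimensional
one-component plasma at $\Gamma=2$: the semiperiodic strip}, J. Stat. Phys. \textbf{33}
(1983), 13--22.

\bibitem{Fo92} P.~J.~Forrester, \emph{Some statistical properties of the eigenvalues of
complex random matrices}, Phys. Lett. A \textbf{169} (1992), 21--24.

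\bibitem{Fo99} P.~J.~Forrester, \emph{Fluctuation formula for complex random matrices},
J. Phys. A \textbf{32} (1999), L159--L163.

\bibitem{JMP94} B.~Jancovici, G.~Manificat and C.~Pisani, \emph{Coulomb systems seen as
critical systems: finite-size effects in two dimensions}, J. Stat. Phys. \textbf{76}
(1994), 307--329.

\bibitem{LR80} R.~Lugannani and S.~Rice, \emph{Saddle point approximation for the
distribution of the sum of independent random variables}, Adv. Appl. Probab. \textbf{12}
(1980), 475--490.

\bibitem{No26} K.~Noda, \emph{Asymptotics for partition functions of random normal matrix
models with singularities}, arXiv:2609.25307.

\bibitem{SF26} B.-J.~Shen and P.~J.~Forrester, \emph{Large $N$ expansions of the partition
function for Coulomb systems on the surface of a cylinder}, arXiv:2609.12487.

\bibitem{SZ10} J.~Song and S.~Zelditch, \emph{Bergman metrics and geodesics in the space
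of K\"ahler metrics on toric varieties}, Anal. PDE \textbf{3} (2010), 295--358.

\bibitem{Te95} N.~M.~Temme, \emph{Uniform asymptotic expansions of integrals: a selection
of problems}, J. Comput. Appl. Math. \textbf{65} (1995), 395--417.

\end{thebibliography}

\end{document}
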